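# Limits on itinerant ferromagnetism at finite density: Rigorous polarization bounds in the dilute Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the ground-state spin polarization $P$ of the repulsive Hubbard model at finite density, in the thermodynamic limit and for every $U$, including $U=\infty$. The Gutzwiller wave function is controlled without approximation by correlation inequalities for stable polynomials. For any translation-invariant hopping and density $n<1/2$, the energy lies below the mean-field expression with $U$ replaced by an explicit screened interaction. On the cubic lattice we obtain $P\le0.9$ for all $n\le1/4$, $P\le1.31\,n^{1/6}$ for $n\le1/16$, and $P\le0.63$ at $n=1/16$. Earlier theorems either exclude only the saturated state or contain undetermined constants. We do not prove that $P$ vanishes.

*Introduction* – Repulsion favors parallel spins, because the exclusion principle keeps such electrons apart. In Stoner's mean-field theory [1], a strong enough repulsion therefore polarizes any metal. Kanamori [2] argued that correlations screen the interaction to about the bandwidth, so that ferromagnetism also needs a large density of states. His argument rests on a ladder approximation.

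The usual setting for this question is the Hubbard model [3],

$$H=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})+U\sum_xD_x,\qquad D_x=n_{x\uparrow}n_{x\downarrow},\tag{1}$$

with $N=nV$ electrons on $V=L^3$ sites. We write $\nu_\sigma=N_\sigma/V$ and measure energies from the bottom of the band. For $0<n<1$ and $0\le U\le\infty$, the ground-state energy per site tends to a convex function $e(n)$, independent of boundary conditions. This follows from the standard subadditivity argument [4]. The polarization is $P=\limsup_{L\to\infty}2S/N$, where $S$ is the largest total spin of a ground state.

Rigorous limits on $P$ are of two kinds. Shastry, Krishnamurthy and Anderson [5] showed that flipping one spin lowers the energy of the saturated state for $n<0.68$. Hanisch, Uhrig and Müller-Hartmann [6] extended this to $n\approx0.76$. These results do not limit a partial moment. Giuliani [7], following Bach, Lieb and Travaglia [8], proved that $P\le\text{const}\times n^{1/6}$ for sufficiently small $n$, and Seiringer and Yin [9] supplied the matching lower bound on the energy. The constants there are undetermined, so nothing follows at any specified density.

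Experiments on repulsive Fermi gases [10] renewed interest in the dilute regime. Chang, Zhang and Ceperley [11] simulated Eq. (1) for $n\le1/2$, reporting data at $n=1/16$ and $1/4$, and found no ferromagnetic transition. Their evidence relies on the constrained path approximation, on finite lattices and finite $U$, and compares the unpolarized state with the saturated one.

Here we prove explicit bounds on partial polarization that cover both of those densities and all $U$. To our knowledge they are the first of this kind. No simulation is used: every number below comes from a closed formula or a short series.

*Method* – Let $\Phi$ be a normalized Slater determinant of plane waves with momentum sets $F_\uparrow$ and $F_\downarrow$. Our trial state is Gutzwiller's [12],

$$\Psi=\prod_xg^{D_x}\,\Phi,\qquad0<g\le1 .$$

Its energy is known exactly in one and in infinitely many dimensions [13]. The familiar Gutzwiller approximation is not a variational bound in three dimensions, so we use inequalities instead.

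Let $X$ be one site or a pair of sites. For an operator $O$ on $X$, define

$$\omega(O)=\frac{\langle\Phi|\,O\prod_{z\notin X}g^{2D_z}|\Phi\rangle}{\langle\Psi|\Psi\rangle}.$$

Choose any orthonormal basis of the orbitals on $X$. With spin this gives $2|X|$ modes, and $\omega$ assigns a nonnegative weight to each pattern of occupations.

**Lemma.** *(a) Fix the occupations of all but two modes of $X$. The weights for the remaining two obey $\omega(1,1)\,\omega(0,0)\le\omega(1,0)\,\omega(0,1)$.*

*(b) Fix the occupations of all but one mode, in a pattern that has nonzero probability in $\Phi$. The conditional probability that the last mode is occupied is at least as large under $\omega$ as in $\Phi$.*

The tools in the proof come from the Lee–Yang theory of Lieb and Sokal [14] and the theory of negative dependence of Borcea, Brändén and Liggett [15]; see also Ref. [16]. Lee–Yang zeros of Gutzwiller states with one electron per site were recently studied in Ref. [17].

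*Proof.* Call a polynomial *stable* if it vanishes identically or has no zero with all variables in the open upper half-plane. We need three facts.

(i) Stability survives equating two variables. By Hurwitz's theorem it also survives setting a variable to a real value, and extracting the coefficient of a variable that appears linearly.

(ii) Stability survives $1+c\,\partial_u$ for real $c$. Indeed, the zeros of a nonzero stable $f$ in $u$ lie in the closed lower half-plane. Hence $\partial_uf/f$ is zero or has negative imaginary part.

(iii) If $f_0+f_1u+f_2v+f_3uv$ is real and stable, then $f_0f_3\le f_1f_2$. This is trivial when $f_2=f_3=0$. Otherwise the zero in $v$ at $u=i$ has imaginary part $(f_0f_3-f_1f_2)/(f_2^2+f_3^2)$, which cannot be positive.

Complete the basis on $X$ by the site orbitals elsewhere, and give each mode $j$ a variable $u_j$. Let the columns of $M$ be the occupied orbitals of $\Phi$. By the Cauchy–Binet formula,

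$$\Big\langle\Phi\Big|\prod_ju_j^{n_j}\Big|\Phi\Big\rangle=\det\big(M^\dagger\,\mathrm{diag}(u)\,M\big).$$

This is stable, because the matrix has a positive definite imaginary part when all $\mathrm{Im}\,u_j>0$.

Let $u,v$ be the variables of a site $z\notin X$. Inserting $g^{2D_z}$ and summing over that site maps $f_0+f_1u+f_2v+f_3uv$ to $f_0+f_1+f_2+g^2f_3$. The same result is obtained by setting $v=u$, applying $(1+c\,\partial_u)(1-c\,\partial_u)$ with $c^2=(1-g^2)/2$, and setting $u=1$. Stability is thus preserved as the sites are weighted one after another. Part (a) now follows from (i) and (iii).

For (b), let $j$ be the remaining mode, and consider the step at which $z$ is weighted. Impose the fixed occupations and sum over all other sites outside $X$. The resulting distribution of $n_j,n_{z\uparrow},n_{z\downarrow}$ has a stable generating polynomial. By (iii), any two of these are negatively correlated, also when the third is required to equal 1. Hence

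$$\Pr(n_j=1\mid D_z=1)\le\Pr(n_j=1\mid n_{z\uparrow}=1)\le\Pr(n_j=1).$$

Reducing the weight of the event $D_z=1$ therefore cannot reduce $\Pr(n_j=1)$. ∎

*Energy* – The first bound does not depend on the lattice being cubic.

**Theorem 1.** *Take translation-invariant hopping amplitudes $t_{xy}$ on a finite torus of any dimension, and let $W=2\sum_y|t_{xy}|$. For $n<1/2$, the lowest energy at fixed $N_\uparrow,N_\downarrow$ satisfies*

$$E(U)\le E(0)+VU_{\rm eff}\,\nu_\uparrow\nu_\downarrow,\qquad\frac1{U_{\rm eff}}=\frac{1-n}{U}+\frac{1-2n}{W}.\tag{2}$$

The amplitudes may be complex, so twisted boundary conditions are included. For Eq. (1), $W=12t$ is the bandwidth.

*Proof.* Let $X=\{x,y\}$ be a bond with $t_{xy}=|t_{xy}|e^{i\theta}$. Introduce the orbitals $b,a=(c_x\pm e^{i\theta}c_y)/\sqrt2$. The hopping on the bond is $-|t_{xy}|h$, with $h=\sum_\sigma(n_{b\sigma}-n_{a\sigma})$.

In this basis we use the following weights under $\omega$:

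- $m_0$ for the empty bond;
- $m_{b\sigma}$ and $m_{a\sigma}$ for a single electron;
- $m_{bb}$ and $m_{aa}$ for two electrons in the same orbital, with the other orbital empty.

Put $w=m_{bb}-m_{aa}$ and $J=g^{D_x+D_y}$. The kinetic energy of $\Psi$ is $-\sum|t_{xy}|\,\omega(JhJ)$, summed over bonds. Since $\Phi$ is an eigenstate of the total hopping, its own kinetic energy equals $-\frac12\sum|t_{xy}|\,\omega(J^2h+hJ^2)$.

We evaluate both expressions by the number of electrons on the bond. For zero or four electrons, $h=0$. For one electron $J=1$, and for three $J=g$. Call the contributions of these two sectors to $\omega(h)$, respectively, $h_1$ and $h_3$.

For two electrons, $h$ vanishes on the complement of $|bb\rangle$ and $|aa\rangle$, and it maps $|bb\rangle\pm|aa\rangle$ to $2(|bb\rangle\mp|aa\rangle)$. The difference of these two states has no doubly occupied site, and their sum has one. Therefore

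$$\begin{aligned}\omega(JhJ)&=h_1+2g\,w+g^2h_3,\\ \tfrac12\,\omega(J^2h+hJ^2)&=h_1+(1+g^2)\,w+g^2h_3.\end{aligned}\tag{3}$$

The Gutzwiller factor thus raises the kinetic energy by exactly $(1-g)^2\sum|t_{xy}|\,w$.

Part (a) of the Lemma gives

$$w\le m_{bb}\le m_{b\uparrow}m_{b\downarrow}/m_0.\tag{4}$$

Because $J=1$ for at most one electron, $m_0$ and $m_{b\sigma}+m_{a\sigma}$ are probabilities in $\Psi$. The state $\Psi$ is translation invariant, so $m_0\ge1-2n$ and $m_{b\sigma}\le2\nu_\sigma$. The kinetic cost per site is then at most $(1-g)^2W\nu_\uparrow\nu_\downarrow/(1-2n)$.

Let $d$ be the mean of $D_x$ in $\Psi$. For $X=\{x\}$, part (a) reads $g^{-2}d\,(1-n+d)\le(\nu_\uparrow-d)(\nu_\downarrow-d)$. Hence

$$d\le g^2\nu_\uparrow\nu_\downarrow/(1-n).\tag{5}$$

Take $\Phi$ to be the free ground state. The minimum of $\alpha(1-g)^2+\beta g^2$ over $g$ is $(\alpha^{-1}+\beta^{-1})^{-1}$, which gives Eq. (2). On a finite lattice, $U=\infty$ is the limit of finite $U$. ∎

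*Correlation function* – Information on nearest-neighbor correlations sharpens the bound. We return to Eq. (1) with periodic boundaries and take nonempty sets $F_\sigma$ with full cubic symmetry. Let $G_\sigma=V^{-1}\sum_{k\in F_\sigma}\cos k_1$. In $\Phi$, the probabilities that a bond holds no spin-$\sigma$ electron, one at $x$ only, or two, are

$$A_\sigma=(1-\nu_\sigma)^2-G_\sigma^2,\qquad B_\sigma=\nu_\sigma(1-\nu_\sigma)+G_\sigma^2,\qquad C_\sigma=\nu_\sigma^2-G_\sigma^2 .$$

With $\bar\sigma$ the opposite spin, define

$$\lambda_\sigma=\frac{C_\sigma}{B_\sigma}+\frac{B_{\bar\sigma}}{A_{\bar\sigma}},\qquad r_\sigma=\frac{\nu_\sigma}{1+\lambda_\sigma},\qquad\ell_\sigma=\frac{\nu_\sigma-G_\sigma}{1-\nu_\sigma+G_\sigma},\qquad m=1-n-r_\uparrow-r_\downarrow .$$

**Theorem 2.** *If $A_\sigma>0$ and $m>0$, then*

$$\frac EV\le6t\,(n-G_\uparrow-G_\downarrow)+\left[\frac{1-n}{U\nu_\uparrow\nu_\downarrow}+\frac1{3t\bar w}\right]^{-1},\tag{6}$$

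*with*

$$\bar w=(2r_\uparrow-\ell_\uparrow m)(2r_\downarrow-\ell_\downarrow m)/m.\tag{7}$$

*If $F_\uparrow=F_\downarrow$ and $\lambda\le1$, one may instead take*

$$\bar w=4\big(\sqrt{m+r+G}-\sqrt m\,\big)^2.\tag{8}$$

*Proof.* There are three bonds per site, so by Eqs. (3) and (5) it suffices to show $w\le\bar w$ for every $g$.

Let $p(s,s')$ be the probability in $\Psi$ that $x$ and $y$ are in states $s,s'\in\{0,\uparrow,\downarrow,2\}$. Put $q_\sigma=p(\sigma,0)=p(0,\sigma)$. Part (b) of the Lemma, in the site basis, gives

$$p(\sigma,\sigma)\ge q_\sigma C_\sigma/B_\sigma,\qquad p(\sigma,\bar\sigma)\ge q_\sigma B_{\bar\sigma}/A_{\bar\sigma}.$$

Counting spin-$\sigma$ electrons at $x$, we obtain

$$\nu_\sigma\ge(1+\lambda_\sigma)\,q_\sigma+d.\tag{9}$$

In particular $q_\sigma\le r_\sigma$. Since $p(0,2)\le d$,

$$m_0=1-n+d-q_\uparrow-q_\downarrow-p(0,2)\ge m .$$

In the basis $b,a$, part (b) gives $m_{a\sigma}\ge\ell_\sigma m_0$. Also $m_{b\sigma}+m_{a\sigma}=2q_\sigma$. Thus $m_{b\sigma}\le2r_\sigma-\ell_\sigma m$, and Eq. (4) yields Eq. (7).

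For Eq. (8) we may assume $w>0$. All bonds are equivalent, so the second line of Eq. (3) equals its value in $\Phi$, which is $4G$. On three-electron states $h$ has eigenvalues $\pm1$. Hence $g^2|h_3|$ is at most the probability of three electrons on the bond, which is at most $2d$. It follows that $h_1\le4G-w+2d$.

For $\lambda\le1$, Eq. (9) gives $q_\sigma\le r-d/2$. Using Eq. (4) once more,

$$2\sqrt{mw}\le m_{b\uparrow}+m_{b\downarrow}=q_\uparrow+q_\downarrow+\tfrac12h_1\le2(r+G)-\tfrac12w .$$

Solving for $\sqrt w$ gives Eq. (8). ∎

The bound passes to $L\to\infty$. For the unpolarized state we fill a ball of radius $k_F=(3\pi^2n)^{1/3}$, for which

$$G=(\sin k_F-k_F\cos k_F)/2\pi^2 .$$

Table I lists the resulting values.

**Table I.** Evaluation of Eqs. (6) and (8). The last column is an upper bound on $e(n)/t$ valid for every $U$.

| $n$ | $G$ | $\lambda$ | $m$ | $\bar w$ | bound |
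|---|---|---|---|---|---|
| 1/16 | 0.026786 | 0.04141 | 0.87749 | 0.003562 | 0.06426 |
| 1/8 | 0.048768 | 0.09462 | 0.76081 | 0.013788 | 0.2062 |
| 3/16 | 0.067463 | 0.15694 | 0.65043 | 0.030509 | 0.4070 |
| 1/4 | 0.083529 | 0.22769 | 0.54637 | 0.054043 | 0.6598 |

*Polarization* – Let $\kappa(\nu)$ be the energy per site of one free spin species at filling $\nu$. Let $\rho(\varepsilon)$ be its density of states and $\varepsilon_F(\nu)$ its Fermi energy.

**Theorem 3.** *For any finite-range translation-invariant hopping and $n<1/2$,*

$$P^2\le U_{\rm eff}\sup_{\varepsilon\le\varepsilon_F(n)}\rho(\varepsilon).\tag{10}$$

*On the cubic lattice, for every $0\le U\le\infty$,*

$$P\le1.31\,n^{1/6}\quad(n\le1/16),\qquad P\le0.9\quad(n\le1/4),\tag{11}$$

*and $P\le\bar P$ for each row of Table II.*

**Table II.** Polarization bounds $\bar P$, with energies in units of $t$. "Upper" is Eq. (6), rounded up. "Lower" is Eq. (14), rounded down.

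| $n$ | $U/t$ | $\bar P$ | upper | $\mu_\uparrow,\ \mu_\downarrow$ | lower |
|---|---|---|---|---|---|
| 1/16 | $\le4$ | **0.34** | 0.05657 | 1.68, 1.08 | 0.05663 |
| 1/16 | $\le16$ | **0.50** | 0.06008 | 1.8, 0.8 | 0.06015 |
| 1/16 | any | **0.63** | 0.06426 | 1.88, 0.8 | 0.06434 |
| 1/4 | $\le4$ | **0.55** | 0.5527 | 3.8, 2 | 0.5547 |
| 1/4 | $\le16$ | **0.75** | 0.6068 | 4, 1.4 | 0.6094 |
| 1/4 | any | **0.90** | 0.6598 | 4, 0.8 | 0.6635 |

*Proof.* As in Refs. [7,8], choose the ground state with $S^z=S$ and discard the positive interaction. This gives

$$K(P)\equiv\kappa\big(\tfrac n2(1+P)\big)+\kappa\big(\tfrac n2(1-P)\big)\le e(n).\tag{12}$$

Since $\kappa$ is convex, $K$ increases with $P$. With $\nu=n/2$, Theorem 1 then implies

$$\int_0^{P\nu}(P\nu-s)\,[\kappa''(\nu+s)+\kappa''(\nu-s)]\,ds\le U_{\rm eff}\,\nu^2.\tag{13}$$

Equation (10) follows from $\kappa''=1/\rho(\varepsilon_F)$.

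For the cubic lattice set $t=1$ and substitute $s_i=2\sin(k_i/2)$. For $y=\varepsilon/4<1$,

$$\rho(\varepsilon)=\frac{\sqrt\varepsilon}{4\pi^2}\,\langle\varphi(y)\rangle=\frac{\sqrt\varepsilon}{4\pi^2}\sum_{j\ge0}\gamma_jy^j,\qquad\varphi(y)=\prod_{i=1}^3(1-yu_i)^{-1/2}.$$

Here $u_i=s_i^2/|s|^2$, and the average is over directions of $s$. The moments of the sphere show that $(2j+1)!!\,\gamma_j$ is the coefficient of $y^j$ in $\big(\sum_l[(2l-1)!!]^2y^l/2^ll!\big)^3$. Thus

$$\gamma_0,\dots,\gamma_6=1,\ 0.5,\ 0.275,\ 0.167262,\ 0.110938,\ 0.078967,\ 0.059430 .$$

To control the remaining terms, let $\pi_l=\sum_iu_i^l$. These numbers are nonincreasing in $l$, and $\pi_1=1$. Logarithmic differentiation gives

$$2(1-y)\varphi'=\varphi\Big[1-\sum_{l\ge1}(\pi_l-\pi_{l+1})y^l\Big].$$

The positive Taylor coefficients of $\varphi$ therefore obey $\varphi_j\le(1-\frac1{2j})\varphi_{j-1}$. So the $\gamma_j$ decrease, and $1\le\varphi\le(1-y)^{-1/2}$.

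For fillings $\nu'\le1/16$, these bounds give $\varepsilon_F\le(6\pi^2\nu')^{2/3}<2.4$ and

$$\kappa''(\nu')\ge4\pi^2\sqrt{0.4}\,(6\pi^2\nu')^{-1/3}.$$

The right side is convex in $\nu'$, so Eq. (13) yields $P^2\le0.124\,n^{1/3}U_{\rm eff}$ for $n\le1/16$. In this range $U_{\rm eff}\le96/7$, which proves the first bound in Eq. (11).

For the other bounds, use $\kappa(\nu)\ge\mu\nu-\Omega(\mu)$, where $\Omega(\mu)=\int_0^\mu(\mu-\varepsilon)\rho(\varepsilon)\,d\varepsilon$. Then

$$K(\bar P)\ge\tfrac n2\big[\mu_\uparrow(1+\bar P)+\mu_\downarrow(1-\bar P)\big]-\Omega(\mu_\uparrow)-\Omega(\mu_\downarrow).\tag{14}$$

For $y=\mu/4\le1$, the monotonicity of $\gamma_j$ gives

$$\Omega(\mu)\le\frac{\mu^{5/2}}{4\pi^2}\left[\sum_{j=0}^6\frac{\gamma_jy^j}{(j+\frac32)(j+\frac52)}+\frac{2\gamma_6y^7}{17}\right].$$

The values needed, rounded up, are:

| $\mu$ | 0.8 | 1.08 | 1.4 | 1.68 | 1.8 | 1.88 |
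|---|---|---|---|---|---|---|
| $\Omega\le$ | 0.004044 | 0.008706 | 0.016987 | 0.027280 | 0.032673 | 0.036620 |

| $\mu$ | 2 | 2.4 | 3.2 | 3.8 | 4 |
|---|---|---|---|---|---|
| $\Omega\le$ | 0.043097 | 0.06995 | 0.15337 | 0.25088 | 0.29236 |

In each row of Table II, the lower bound on $K(\bar P)$ exceeds the upper bound on $e(n)$. By Eq. (12), $P<\bar P$.

Finally take $\bar P=0.9$ and $(\mu_\uparrow,\mu_\downarrow)=(2.4,0)$, $(3.2,0)$ and $(4,0.8)$. Equation (14) gives the three lines

$$2.28n-0.06995,\qquad3.04n-0.15337,\qquad3.84n-0.29641 .$$

They exceed the bounds of Table I at both ends of $[\frac1{16},\frac18]$, $[\frac18,\frac3{16}]$ and $[\frac3{16},\frac14]$, respectively. Because $e(n)$ is convex, they exceed it throughout those intervals. For $n\le1/16$, the first bound in Eq. (11) is already below $0.9$. ∎

*Discussion* – Equation (10) is a rigorous form of Kanamori's criterion. At low density, a large moment requires a density of states of at least the order of $1/W$, however strong the bare repulsion. On the cubic lattice, mean-field theory predicts ferromagnetism above $U=13.9t$ at $n=1/4$ and above $29.3t$ at $n=1/16$ [11], and saturation at large $U$. Theorem 3 shows that at these densities at least 5% and 18% of the electrons, respectively, keep the minority spin for every $U$.

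Equation (7) provides an independent check and reaches higher densities. Fill the majority Fermi sea to $n-\nu_\downarrow$, and let $\nu_\downarrow\to0$. Then $r_\uparrow\to B$, $m\to A$ and $r_\downarrow/\nu_\downarrow\to A/(1-n)$, where $A$, $B$ and $G$ refer to the saturated state. At $U=\infty$, Eq. (6) becomes

$$e(n)\le\kappa(n)+\nu_\downarrow\left[\frac{6t\,(B+G)}{1-n}-\varepsilon_F(n)\right]+o(\nu_\downarrow).$$

The bracket is exactly the spin-flip energy of Ref. [5]. Theorem 2 thus extends that calculation to a finite density of flipped spins. With Eq. (12), it gives $P<1$ wherever the bracket is negative, which includes the whole range $n\le1/2$ of Ref. [11]. Our bound weakens quickly above $n=1/4$, and the threshold of Ref. [6] for a single flip remains the better one.

The results fall short of the value $P=0$ indicated by the simulations, for two reasons. Equation (12) ignores the interaction energy of a partially polarized state. In addition, the on-site factor gives $U_{\rm eff}\to12t$ at $U=\infty$ and $n\to0$, whereas the exact coupling in that limit is about $7.9t$. Accordingly, Refs. [7,9] together give an asymptotically smaller bound as $n\to0$, though not one that can be evaluated at a given density. Whether $P$ vanishes exactly below some density is a problem posed by Lieb [18], and it is not settled here.

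*Summary* – We have bounded the energy of the Gutzwiller wave function in closed form at finite density, with no approximation and no expansion parameter. The Hubbard ground-state energy lies below the mean-field formula with a screened interaction, for any translation-invariant hopping at $n<1/2$. On the cubic lattice this limits the polarization to $0.9$ for all $n\le1/4$ and to $0.63$ at $n=1/16$, in the thermodynamic limit and for arbitrarily strong repulsion.

**References**

[1] E. C. Stoner, Proc. R. Soc. A **165**, 372 (1938).

[2] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[3] J. Hubbard, Proc. R. Soc. A **276**, 238 (1963).

[4] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[5] B. S. Shastry, H. R. Krishnamurthy and P. W. Anderson, Phys. Rev. B **41**, 2375 (1990).

[6] T. Hanisch, G. S. Uhrig and E. Müller-Hartmann, Phys. Rev. B **56**, 13960 (1997).

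[7] A. Giuliani, J. Math. Phys. **48**, 023302 (2007).

[8] V. Bach, E. H. Lieb and M. V. Travaglia, Rev. Math. Phys. **18**, 519 (2006).

[9] R. Seiringer and J. Yin, J. Stat. Phys. **131**, 1139 (2008).

[10] G.-B. Jo *et al.*, Science **325**, 1521 (2009).

[11] C.-C. Chang, S. Zhang and D. M. Ceperley, arXiv:1009.1409.

[12] M. C. Gutzwiller, Phys. Rev. Lett. **10**, 159 (1963); Phys. Rev. **137**, A1726 (1965).

[13] W. Metzner and D. Vollhardt, Phys. Rev. B **37**, 7382 (1988); Phys. Rev. Lett. **62**, 324 (1989).

[14] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[15] J. Borcea, P. Brändén and T. M. Liggett, J. Am. Math. Soc. **22**, 521 (2009).

[16] A. W. Marcus, D. A. Spielman and N. Srivastava, Ann. Math. **182**, 327 (2015).

[17] *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724.

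[18] E. H. Lieb, *The Hubbard model: Some rigorous results and open problems*, arXiv:cond-mat/9311033, Problem 4.
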